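\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent{\em Proof of the claim.}}{\hfill$\lozenge$\par\medskip}

\title{A short proof of the $2n/5$ bound for total domination in near-triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices of a graph is a total dominating set if every vertex has a neighbor in it. A near-triangulation is a 2-connected plane graph whose bounded faces are triangles. Claverol et al.\ proved that, apart from two graphs of order 12, every near-triangulation of order $n\ge5$ has a total dominating set with at most $\lfloor 2n/5\rfloor$ vertices. We give a short, self-contained proof of their theorem. The case of maximal outerplanar graphs, which the original proof assumes, is obtained along the way.
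\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We say that a set $S$ of vertices {\em dominates} a vertex $v$ if $v$ has a neighbor in $S$; it is not enough that $v\in S$. A {\em total dominating set} (TDS) of a graph $G$ is a set that dominates all vertices of $G$, and the {\em total domination number} $\gamma_t(G)$ is the least size of such a set. See~\cite{HY} for background. A {\em near-triangulation} is a 2-connected plane graph in which every bounded face is a triangle. It is a {\em triangulation} if the outer face is a triangle too, and a {\em maximal outerplanar graph} (MOP) if all its vertices lie on the outer face.

For ordinary domination, Matheson and Tarjan~\cite{MT} showed that $n/3$ vertices suffice in a near-triangulation of order $n$. For large triangulations this was lowered to $17n/53$ by \v{S}pacapan~\cite{Sp}, and to $2n/7$ by Christiansen, Rotenberg and Rutschmann~\cite{CRR}. For total domination, Dorfling, Hattingh and Jonck~\cite{DHJ} proved that $\gamma_t\le\lfloor 2n/5\rfloor$ for all MOPs of order $n\ge5$ except the graphs $H_1$ and $H_2$ of Figure~\ref{fig:H}. Other proofs for MOPs are due to Lema\'nska, Zuazua and \.Zyli\'nski~\cite{LZZ} and to Alvarado, Dantas and Rautenbach~\cite{ADR}. Claverol et al.~\cite{C} extended the bound, with the same two exceptions, to all near-triangulations. Their induction takes the theorem for MOPs as its base, uses twelve lemmas, and ends with twelve cases, in many of which $H_1$ and $H_2$ need separate attention. The same scheme was later applied to paired and semipaired domination~\cite{C2}.

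\begin{figure}[htb]
\centering
\begin{tikzpicture}
\foreach \k in {0,...,11} \coordinate (p\k) at ({90+30*\k}:1.4);
\draw (p0)--(p1)--(p2)--(p3)--(p4)--(p5)--(p6)--(p7)--(p8)--(p9)--(p10)--(p11)--cycle;
\draw (p0)--(p4)--(p8)--cycle (p3)--(p1)--(p4) (p7)--(p5)--(p8) (p11)--(p9)--(p0);
\foreach \k/\l in {0/t_1,1/a_3,2/b_3,3/c_3,4/t_2,5/a_1,6/b_1,7/c_1,8/t_3,9/a_2,10/b_2,11/c_2}
{\fill (p\k) circle (1.6pt); \node at ({90+30*\k}:1.72) {$\l$};}
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}
\foreach \k in {0,...,11} \coordinate (p\k) at ({90+30*\k}:1.4);
\draw (p0)--(p1)--(p2)--(p3)--(p4)--(p5)--(p6)--(p7)--(p8)--(p9)--(p10)--(p11)--cycle;
\draw (p0)--(p4)--(p8)--cycle (p3)--(p1)--(p4) (p7)--(p5)--(p8) (p9)--(p11)--(p8);
\foreach \k/\l in {0/t_1,1/a_3,2/b_3,3/c_3,4/t_2,5/a_1,6/b_1,7/c_1,8/t_3,9/c_2,10/b_2,11/a_2}
{\fill (p\k) circle (1.6pt); \node at ({90+30*\k}:1.72) {$\l$};}
\end{tikzpicture}
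\caption{The exceptional graphs $H_1$ and $H_2$.}\label{fig:H}
\end{figure}

We prove the theorem of Claverol et al.\ directly, using only textbook facts about plane graphs. Two ideas shorten the argument. The first is to delete a set of vertices whose closed neighborhood is already dominated, and to triangulate the resulting holes arbitrarily. The new edges do no harm, since they join dominated vertices. Moreover, the smaller graph has a boundary edge with both ends dominated, and with this advantage even $H_1$, $H_2$ and the graphs of order less than 5 obey the bound. Most reductions thus become instances of one inequality, which has no exceptions. The second idea is to work around a single well-chosen interior vertex. This replaces the terminal polygons of~\cite{C} and the procedure for peeling vertices off them.

Several ingredients come from earlier work. Cutting off a smallest sufficiently large outerplanar piece goes back to Chv\'atal~\cite{Ch}. The observation on pentagons in Lemma~\ref{lem:small} is in~\cite{DHJ,LZZ}, and the contraction of the base of a piece of order 9 is used in~\cite{LZZ,C}. From~\cite{C} we take the deletion of boundary edges together with Lemma~\ref{lem:H}(iii), the two-vertex attachment of Lemma~\ref{lem:force}, and the selection of alternate vertices along a row of pentagons. Keeping track of vertices that are already dominated is also central to~\cite{CRR}, where it is done by other means. Everything we use from these sources is proved below.

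Section~\ref{sec:near} contains three structural lemmas. Section~\ref{sec:dom} deals with small graphs and with $H_1$ and $H_2$. The theorem is proved in Section~\ref{sec:bound}, and Section~\ref{sec:final} has some closing comments.

\section{Three properties of near-triangulations}\label{sec:near}

We write $|G|$ for the order of $G$, and $N_G[X]$ for the set of vertices that belong to $X$ or have a neighbor in $X$. The outer face of a near-triangulation is bounded by its {\em boundary cycle}. The vertices and edges of this cycle are {\em boundary} vertices and edges, its chords are {\em diagonals}, and the remaining vertices are {\em interior}. Interior vertices have degree at least 3. A face of a near-triangulation always means a bounded face. Any cycle of a near-triangulation, together with everything inside it, is again a near-triangulation.

Joining a new vertex $\infty$ in the outer face of a near-triangulation $G$ to all boundary vertices gives a triangulation $G^+$, which we view on the sphere. Conversely, deleting a vertex from a triangulation of order at least 4 leaves a near-triangulation whose boundary cycle runs through the neighbors of that vertex. We also recall that every plane graph of order $p\ge3$ extends to a triangulation by adding edges, and is itself a triangulation exactly when it has $3p-6$ edges~\cite[Section~4.2]{Di}.

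\begin{lemma}\label{lem:delete}
Let $G$ be a near-triangulation and let $X\subseteq V(G)$ contain a boundary vertex. If $|G|-|X|\ge3$, then there is a near-triangulation $G'$ with vertex set $V(G)\setminus X$ such that
\begin{itemize}
\item[(i)] every vertex outside $N_G[X]$ has the same neighbors in $G'$ as in $G$;
\item[(ii)] some boundary edge of $G'$ has both ends in $N_G[X]$.
\end{itemize}
\end{lemma}
\begin{proof}
Add edges to $G^+-X$ to obtain a triangulation $K$, and let $G'=K-\infty$. If $v\in V(G)\setminus N_G[X]$, then all the triangular faces of $G^+$ around $v$ survive in $G^+-X$, and no edge can be added inside them. This gives~(i). If (ii) fails, then every face of $K$ at $\infty$ contains such a vertex $v$, and so is a face of $G^+$. Then $\infty$ has the same neighbors in $K$ as in $G^+$. This is false, because $X$ contains a boundary vertex.
\end{proof}

\begin{lemma}\label{lem:contract}
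Let $xz$ be a boundary edge of a near-triangulation $G$ with $|G|\ge4$. If $x$ and $z$ have only one common neighbor, then the simple graph $G/xz$ obtained by contracting $xz$ is a near-triangulation.
\end{lemma}
\begin{proof}
In $G^+$ the vertices $x$ and $z$ have exactly two common neighbors. The contraction therefore removes one vertex and three edges, so $G^+/xz$ is a triangulation. Now delete $\infty$.
\end{proof}

Let $T$ be a near-triangulation with boundary cycle $C$, and let $P$ be a subpath of $C$ whose ends $x$ and $z$ are adjacent in $T$. Suppose that $P$ is the edge $xz$, or that no vertex lies inside the cycle $P+xz$. Then the subgraph $M$ induced by $V(P)$ is called a {\em flap} with {\em base} $xz$. Its vertices other than $x$ and $z$ are {\em private}; all their neighbors lie in $M$. A {\em $k$-flap} is a flap with $k$ private vertices.

If $k\ge1$, then $M$ is a MOP, and its face $xyz$ splits it into two flaps with bases $xy$ and $yz$. These are the {\em children} of $M$, and they have $k-1$ private vertices in total. If $M\ne T$, then deleting the private vertices of $M$ leaves a near-triangulation with $xz$ as a boundary edge. Note that a MOP is a flap of itself, with any boundary edge as base.

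\begin{lemma}\label{lem:fan}
Let $T$ be a near-triangulation with boundary cycle $C$ and at least one interior vertex. Then some interior vertex $w$ has the following property. Its neighbors on $C$ can be listed along $C$ as $u_0,\dots,u_r$, with $r\ge1$, so that for $1\le i\le r$ the triangle $wu_{i-1}u_i$ is a face and the subpath of $C$ from $u_{i-1}$ to $u_i$ induces a flap $M_i$.
\end{lemma}
\begin{proof}
We start with an observation. Let $Q$ be a near-triangulation with an interior vertex, and let $e$ be a boundary edge of $Q$. Enter $Q$ through $e$ and walk from face to face, across edges, until a face with an interior vertex is first reached. The last edge crossed is $e$ or a diagonal. Hence some interior vertex of $Q$ is adjacent to both ends of $e$ or to both ends of a diagonal.

Let $P$ be a path obtained from $C$ by deleting one edge. Consider an interior vertex $w$ with at least two neighbors on $C$; one exists by the observation. List these neighbors along $P$ as $u_0,\dots,u_r$. The {\em region} of $w$ is the closed disc bounded by $u_0wu_r$ and the subpath $u_0Pu_r$. Choose $w$ so that its region is minimal under inclusion.

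Let $Q_i$ be the near-triangulation bounded by $u_{i-1}wu_i$ and $u_{i-1}Pu_i$. It lies in the region of $w$, and none of its diagonals is incident with $w$. Suppose that $Q_i$ has an interior vertex. The observation, with $e$ on $P$, gives an interior vertex $w'$ of $Q_i$ with two neighbors on $C$. The region of $w'$ lies in $Q_i$ and misses $w$, contrary to the choice of $w$. So $Q_i$ is a MOP in which $w$ has degree 2. Thus $wu_{i-1}u_i$ is a face and $M_i=Q_i-w$ is a flap.
\end{proof}

\section{Dominating sets for small and exceptional graphs}\label{sec:dom}

\begin{lemma}\label{lem:small}
\leavevmode
\begin{itemize}
\item[(i)] In a near-triangulation of order at most 4, every edge has an end that is adjacent to all other vertices.
\item[(ii)] For every vertex $v$ of a MOP $A$ of order 5, there is a vertex $v_A$ such that $\{v,v_A\}$ is a TDS of $A$.
\end{itemize}
\end{lemma}
\begin{proof}
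The graphs in (i) are $K_3$, $K_4$, and $K_4$ minus an edge. In (ii), the two diagonals of $A$ share a vertex, which is adjacent to all others. Let $v_A$ be this vertex, or any other vertex if this vertex is $v$.
\end{proof}

We call $v_A$ the {\em partner} of $v$ in $A$.

The exceptional graphs are built from four disjoint triangles, $t_1t_2t_3$ and $\Delta_i=a_ib_ic_i$ for $i=1,2,3$. For each $i$, join $a_i$ to both vertices $t_j$ with $j\ne i$, and join $c_i$ to one of them. Up to isomorphism this gives two MOPs, $H_1$ and $H_2$. Equivalently, they consist of a triangle with a 3-flap on each side, where each of these flaps has a vertex adjacent to neither end of its base.

\begin{lemma}\label{lem:H}
Let $H$ be $H_1$ or $H_2$.
\begin{itemize}
\item[(i)] $\gamma_t(H)=5$.
\item[(ii)] For every boundary edge $e$, some four vertices dominate all vertices of $H$ except possibly one end of $e$.
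\item[(iii)] If $p,s,q$ are consecutive on the boundary of $H$ and $pq$ is not an edge, then $\gamma_t(H+pq)\le4$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The set $\{a_1,a_2,a_3,t_1,t_2\}$ is a TDS. Every TDS meets each $\Delta_i$, in order to dominate $b_i$. Given one vertex from each $\Delta_i$, the three are pairwise non-adjacent and no fourth vertex is adjacent to all of them. So four vertices do not suffice.

(ii) Some end $u$ of $e$ lies in a triangle $\Delta_i$, say in $\Delta_1$. Then $\{u,t_1,a_2,a_3\}$ dominates every vertex other than $u$.

(iii) Up to relabeling, either $s=t_3$, $p\in\Delta_1$ and $q\in\Delta_2$, or else $s\in\{a_1,c_1\}$, $p=b_1$ and $q\in\{t_2,t_3\}$. In the first case $\{p,q,t_1,a_3\}$ is a TDS of $H+pq$, and in the second $\{t_2,t_3,a_2,a_3\}$ is.
\end{proof}

Let $xs$ be a boundary edge of a near-triangulation $G$. We denote by $G^x$ the near-triangulation obtained by adding, in the outer face, two vertices $p,q$ and the edges $px,ps,qx,qp$. Either boundary edge at $x$ may serve as $xs$.

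\begin{lemma}\label{lem:force}
$G$ has a TDS of size at most $\gamma_t(G^x)$ that contains $x$.
\end{lemma}
\begin{proof}
Let $D$ be a minimum TDS of $G^x$. If $D$ avoids $p$ and $q$, then $x\in D$ because $q$ is dominated, and we take $D$. Otherwise $D$ contains one of $p,q$ and a neighbor of it, and hence at least two of $p,q,x,s$. We then take $(D\setminus\{p,q\})\cup\{x,s\}$.
\end{proof}

\section{The upper bound}\label{sec:bound}

\begin{theorem}[Claverol et al.~\cite{C}]\label{thm:main}
Every near-triangulation $T$ of order $n\ge5$, other than $H_1$ and $H_2$, satisfies $\gamma_t(T)\le\lfloor 2n/5\rfloor$.
\end{theorem}

\begin{proof}
Let $T$ be a {\em minimal counterexample}: one with the fewest vertices and, subject to that, the fewest interior vertices. Let $C$ be its boundary cycle. Since $\gamma_t$ is an integer, $\gamma_t(T)>2n/5$.

\begin{claim}\label{cl:edge}
No boundary edge of $T$ lies on a face with an interior vertex.
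\end{claim}
\begin{claimproof}
Deleting such an edge leaves a near-triangulation $T'$ with fewer interior vertices and $\gamma_t(T')\ge\gamma_t(T)$. By minimality $T'$ is $H_1$ or $H_2$. But then $n=12$, and $\gamma_t(T)\le4$ by Lemma~\ref{lem:H}(iii).
\end{claimproof}

The next claim is our main tool.

\begin{claim}\label{cl:count}
Let $G\subseteq T$ be a near-triangulation, and let $X\subseteq V(G)$ contain a boundary vertex of $G$. If $S\subseteq V(T)$ dominates $N_G[X]$ and all vertices outside $G$, then
\[
5|S|>2\,(n-|G|+|X|).
\]
In particular, for $G=T$, if $S$ dominates $N_T[X]$ then $5|S|>2|X|$.
\end{claim}
\begin{claimproof}
It suffices to find a set $D$ with $|D|\le\frac25(|G|-|X|)$ that dominates $V(G)\setminus N_G[X]$, for then $S\cup D$ is a TDS of $T$ and $|S|+|D|>2n/5$.

If $|G|-|X|\le2$, then $N_G[X]=V(G)$ because $G$ has minimum degree at least 2, and we take $D=\emptyset$. Otherwise, let $G'$ and its boundary edge $e$ be given by Lemma~\ref{lem:delete}. Some set $D$ with $|D|\le\frac25|G'|$ dominates in $G'$ all vertices except possibly the ends of $e$. This follows from Lemma~\ref{lem:small}(i) if $|G'|\le4$, from Lemma~\ref{lem:H}(ii) if $G'$ is $H_1$ or $H_2$, and from minimality in all other cases. By Lemma~\ref{lem:delete}, $D$ dominates $V(G)\setminus N_G[X]$ in $G$.
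\end{claimproof}

\medskip\noindent{\bf Large flaps}\medskip

Call a flap {\em double} if both its children are 3-flaps. A double flap has seven private vertices.

\begin{claim}\label{cl:flap}
Every flap $M$ of $T$ with at least four private vertices is double, and the ends of its base have at least two common neighbors outside $M$.
\end{claim}
\begin{claimproof}
Let $xz$ be the base of $M$. Let its children be a $k$-flap $A$ with base $xy$ and an $\ell$-flap $B$ with base $yz$, where $k\le\ell$ and $k+\ell\ge3$. Assume first that $\ell\le3$.

Given a TDS $S$ of $M$, let $X$ consist of the private vertices of $M$ and the vertices of $S\cap\{x,z\}$. Then $S$ dominates $N_T[X]$, so $5|S|>2|X|$ by Claim~\ref{cl:count}. Unless $M$ is double, Lemma~\ref{lem:small} provides a set $S$ that violates this inequality:
\begin{itemize}
\item If $\ell=2$, then $k\ge1$. In each child, an end of the base is adjacent to all other vertices. So two of $x,y,z$ form a TDS $S$ of $M$, and $|X|\ge4+1$.
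\item If $\ell=3$ and $k=0$, take $S=\{z,z_B\}$. Again $|X|\ge4+1$.
\item If $\ell=3$ and $k\in\{1,2\}$, and $y$ is adjacent to all other vertices of $A$, take $S=\{y,y_B\}$, with $|X|\ge5$. If $y$ is not, then $k=2$ and $x$ is; take $S=\{x,z,z_B\}$, with $|X|=6+2$.
\end{itemize}
Hence $M$ is double, and it has the total dominating sets
\[
S_1=\{y,y_A,y_B\}\qquad\text{and}\qquad S_2=\{x,z,x_A,z_B\}.
\]
Since $|S_1|\le3$, we have $M\ne T$, so $n\ge10$. Deleting the private vertices of $M$ leaves a near-triangulation $G$ of order $n-7$.

Suppose that $n\le12$. As $|S_2|\le4\le2n/5$, the set $S_2$ is not a TDS of $T$, so some vertex $b$ of $G$ is adjacent to neither $x$ nor $z$. This forces $|G|=5$ and $\deg b=2$. Then $b$ and its two neighbors are boundary vertices, so $G$ is a 3-flap with base $xz$. Thus $T$ is the triangle $xyz$ with a 3-flap on each side. By symmetry, each of the three flaps has a vertex adjacent to neither end of its base. So $T$ is $H_1$ or $H_2$, a contradiction.

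Therefore $n\ge13$. Suppose that $x$ and $z$ have only one common neighbor in $G$. By Lemma~\ref{lem:contract}, $G/xz$ is a near-triangulation of order $n-8\ge5$. By minimality and Lemma~\ref{lem:H}(i), it has a TDS $D$ with $5|D|\le2(n-8)+1$. Let $v$ be the contracted vertex. If $v\notin D$, then $D\cup S_1$ is a TDS of $T$, and if $v\in D$, then $(D\setminus\{v\})\cup S_2$ is. In both cases $5\gamma_t(T)\le5|D|+15\le2n$, a contradiction. This proves the claim when $\ell\le3$.

Finally, suppose that $\ell\ge4$. Passing repeatedly to a child with at least four private vertices, we reach such a flap $M'\ne M$ whose children have at most three each. One end of the base of $M'$ is private in $M$, so all common neighbors of the two ends lie in $M$. By the first part there are at least three of them, one in $M'$ and two outside it. This is impossible, since an edge of a MOP lies in at most two triangles.
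\end{claimproof}

If $T$ were a MOP, then $n\ge6$ by Lemma~\ref{lem:small}(ii), and $M=T$ would contradict Claim~\ref{cl:flap}. So $T$ has an interior vertex.

\medskip\noindent{\bf The flaps around an interior vertex}\medskip

Let $w$, $u_0,\dots,u_r$ and $M_1,\dots,M_r$ be as in Lemma~\ref{lem:fan}; see Figure~\ref{fig:fan}. In cyclic order, the neighbors of $w$ are $u_0,\dots,u_r,v_1,\dots,v_m$, where the $v_j$ are interior, and $m\ge1$ if $r=1$. Consider the path $u_rv_1\dots v_mu_0$ and the subpath of $C$ from $u_r$ to $u_0$ that is not used by the flaps $M_i$. By Claim~\ref{cl:edge} they are not the same edge, so they form a cycle. Let $R$ be the near-triangulation bounded by this cycle. The vertices outside $R$ are the $r$ vertices $w,u_1,\dots,u_{r-1}$ and the private vertices of the $M_i$. Every edge outside $R$ is incident with $w$ or lies in some $M_i$.

\begin{figure}[htb]
\centering
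\begin{tikzpicture}[scale=1.15]
\coordinate (w) at (0,0);
\foreach \i/\a in {0/180,1/120,2/60,3/0} \coordinate (u\i) at (\a:1.3);
\coordinate (v1) at (-60:0.8); \coordinate (v2) at (-120:0.8);
\foreach \i/\j/\a in {0/1/150,1/2/90,2/3/30}
{\draw[fill=gray!30] (u\i) to[bend left=80,looseness=2] (u\j) -- cycle;
 \node at (\a:1.5) {$M_{\j}$};}
\draw[fill=gray!10] (u3)--(v1)--(v2)--(u0) .. controls (-2.2,-2.4) and (2.2,-2.4) .. (u3);
\foreach \p in {u0,u1,u2,u3,v1,v2} {\draw (w)--(\p); \fill (\p) circle (1.5pt);}
\fill (w) circle (1.5pt);
\node at (0,0.4) {$w$}; \node at (0,-1.4) {$R$};
\node at (-1.68,-0.12) {$u_0$}; \node at (1.68,-0.12) {$u_3$};
\node at (120:1.95) {$u_1$}; \node at (60:1.95) {$u_2$};
\node at (0.55,-0.92) {$v_1$}; \node at (-0.55,-0.92) {$v_2$};
\end{tikzpicture}
\caption{The flaps around $w$ and the remainder $R$, for $r=3$ and $m=2$.}\label{fig:fan}
\end{figure}

\begin{claim}\label{cl:two}
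No $M_i$ is a 2-flap, and no two consecutive flaps $M_i,M_{i+1}$ are both 1-flaps. If $r=1$, then $M_1$ is not a 1-flap.
\end{claim}
\begin{claimproof}
In each forbidden situation we find a near-triangulation $G\subseteq T$ of order $n-2$ with a boundary vertex $x$ adjacent to both missing vertices. Then $G^x$ has order $n$, and $\gamma_t(G^x)\ge\gamma_t(T)$ by Lemma~\ref{lem:force}.

In the first two situations, obtain $G$ by deleting the two private vertices in question. An end $x$ of $u_{i-1}u_i$ is adjacent to both. Build $G^x$ on the boundary edge at $x$ other than $u_{i-1}u_i$. Then $G^x$ has the same interior vertices as $T$, so it is also a minimal counterexample. But its boundary edge $u_{i-1}u_i$ lies on a face with $w$, contrary to Claim~\ref{cl:edge}.

In the third situation, take $G=R$ and $x=u_0$. Now $G^x$ has fewer interior vertices than $T$, so it is $H_1$ or $H_2$. In these graphs, every neighbor of a vertex of degree 2 has degree at most 4. Hence $u_0$ has degree 2 in $R$. Its two edges in $R$, namely $u_0v_m$ and an edge of $C$, then lie on a common face. This again contradicts Claim~\ref{cl:edge}.
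\end{claimproof}

By Claims~\ref{cl:edge}, \ref{cl:flap} and~\ref{cl:two}, each $M_i$ is a 1-flap, a 3-flap or a double flap. Three cases remain, and each contradicts Claim~\ref{cl:count}.

\medskip\noindent{\bf Case 1:} Every $M_i$ is a 3-flap.\smallskip

Let $S$ consist of the vertices $u_i$ with $i$ even and, for each flap, the partner of the even-indexed end of its base. Let $X=\{u_0\}$ if $r$ is odd, and $X=\{u_0,u_r\}$ if $r$ is even. Then $S$ dominates $N_R[X]$ and all $4r$ vertices outside $R$. Also $|S|\le(3r+|X|)/2$. Since $|X|\le r$, we get $5|S|\le2(4r+|X|)$, contradicting Claim~\ref{cl:count} with $G=R$.

\medskip\noindent{\bf Case 2:} Some $M_i$ is a 1-flap, and none is double.\smallskip

By Claim~\ref{cl:two}, this 1-flap is next to a 3-flap $B$. Let $y$ be the common end of their bases, and let $X$ consist of $y$ and the four private vertices of the two flaps. Then $S=\{y,y_B\}$ dominates $N_T[X]$ and $5|S|=2|X|$, contradicting Claim~\ref{cl:count} with $G=T$.

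\medskip\noindent{\bf Case 3:} Some $M_i$ is double.\smallskip

We first show that $r\le2$. If $r\ge2$, we may assume that $i<r$, reversing the numbering if necessary. Outside $M_i$, the only possible common neighbors of $u_{i-1}$ and $u_i$ are $w$ and $u_{i+1}$. By Claim~\ref{cl:flap}, $u_{i-1}u_{i+1}$ is an edge. This edge can only lie in $R$, so $i=1$ and $r=2$.

Thus $r\le2$ and $M_1$ is double. Like the set $S_2$ above, $u_0$, $u_1$ and two partners form a TDS of $M_1$; put them in $S$. If $r=2$, add to $S$ nothing, the partner of $u_1$, or $u_2$ and two partners, according as $M_2$ is a 1-flap, a 3-flap or a double flap. Then $S$ dominates $w$ and all vertices of the $M_i$. It also dominates $N_R[X]$, where $X=S\cap\{u_0,u_r\}$. The counts are as follows.
\[
\begin{array}{l|cccc}
 & r=1 & M_2\text{ a 1-flap} & M_2\text{ a 3-flap} & M_2\text{ double}\\ \hline
|S|\text{ is at most} & 4&4&5&7\\
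n-|R|+|X|\text{ is at least} & 8+2&10+1&12+1&16+2
\end{array}
\]
In each column $5|S|\le2(n-|R|+|X|)$, contradicting Claim~\ref{cl:count} with $G=R$. This completes the proof.
\end{proof}

\section{Final remarks}\label{sec:final}

The bound in Theorem~\ref{thm:main} is attained by infinitely many MOPs; see~\cite{C}. Once the theorem is known, the proof of Claim~\ref{cl:count} gives a version of it with no exceptions. If $G$ is any near-triangulation and $X\subseteq V(G)$ contains a boundary vertex, then at most $\frac25(|G|-|X|)$ vertices are needed to dominate all vertices outside $N_G[X]$.

Claverol et al.~\cite{C} conjecture that $\gamma_t(T)\le\lfloor n/3\rfloor$ for every triangulation $T$ of order $n\ge6$. Our argument does not address this. Like theirs, it begins by deleting boundary edges, and so leaves the class of triangulations at its first step.

\end{document}
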